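\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\zb}{\bar z}
\newcommand{\ME}[1]{\langle{\cal O}(#1)\rangle}

\begin{document}

\title{\boldmath Endpoint and threshold logarithms in $J/\psi$ photoproduction
beyond next-to-leading order in nonrelativistic quantum chromodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the next-to-leading-order cross section of direct $J/\psi$
photoproduction at finite transverse momentum by summing two classes of
logarithms to all orders, with full dependence on the charm-quark mass.
The logarithms of $1-z$ in the $^1\!S_0^{[8]}$ and $^3\!P_J^{[8]}$ channels,
which dominate at large inelasticity $z$, are resummed at
next-to-next-to-leading logarithmic accuracy.
The threshold logarithms are resummed at next-to-leading logarithmic accuracy
in all four channels, including the mixing of $S$ and $P$ waves.
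At next-to-next-to-leading order, this fixes every leading-power logarithm of
$1-z$ in those two channels, and the three highest threshold logarithms in all
channels, in terms of known lower-order results.
Our results are analytic, and no comparison with data is made.
\end{abstract}

\maketitle

In nonrelativistic quantum chromodynamics (NRQCD) \cite{BBL}, an inclusive
$J/\psi$ cross section is a sum over the states $n={}^{2S+1}L_J^{[1,8]}$ of a
$c\bar c$ pair.
Each term is the product of a perturbative coefficient and a long-distance
matrix element (LDME) $\ME{n}$, whose size is governed by the charm-quark
velocity $v$.
One usually keeps the color-singlet (CS) state $^3\!S_1^{[1]}$ and the
color-octet (CO) states $^1\!S_0^{[8]}$, $^3\!S_1^{[8]}$, and $^3\!P_J^{[8]}$.
The LDMEs should be the same in every process, and photoproduction tests this
severely.

The complete next-to-leading-order (NLO) coefficients for direct
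photoproduction were obtained by Butensch\"on and Kniehl \cite{BK}, who later
applied them to polarization and to a global fit \cite{BK2}.
To our knowledge, this is still the highest accuracy reached for the CO
channels at finite transverse momentum $p_T$.
Reference~\cite{BK} found that the rise of the cross section toward $z=1$
becomes stronger at NLO, and left its all-order treatment open.
The problem persists.
A recent fit to LHC data describes the HERA measurements for $z<0.6$, but
exceeds them by factors of 5 to 20 for $0.75<z<0.9$ \cite{BBW}.

The closest earlier work is that of Fleming, Leibovich, and Mehen \cite{FLM},
who used the shape functions of Ref.~\cite{BRW} to resum the logarithms of $1-z$
in the $p_T$-integrated spectrum.
They expand about the $2\to1$ process, with $p_T\ll2m_c$, and point out that
their result does not apply in the presence of a $p_T$ cut, which the inelastic
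HERA measurements impose.
Threshold logarithms have been resummed in fragmentation, {\it i.e.}, for
$p_T\gg m_c$, where the $P$-wave channels are treated in the double-logarithmic
approximation \cite{CKL,SGF}.
High-energy logarithms have been resummed in the total CS photoproduction cross
section \cite{LNO}.
Next-to-next-to-leading-order (NNLO) results exist for pseudoscalar
hadroproduction and for $^3\!S_1^{[8]}$ fragmentation \cite{NNLO}, but not for
the present process.

Here we go beyond NLO for $p_T\sim m_c$.
Our main result is the next-to-next-to-leading logarithmic (NNLL) endpoint
formula in Eq.~(\ref{eq:end}).
It is complemented by the next-to-leading logarithmic (NLL) threshold formula in
Eqs.~(\ref{eq:thrS}) and (\ref{eq:thrP}), which holds at any fixed $z$.
We assume NRQCD factorization, and we argue at the level of momentum regions and
effective field theory, as is customary for resummations.
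The anomalous dimensions are taken from the literature.

Let $p_\gamma$, $p_1$, and $p_0$ be the momenta of the photon, the incoming
parton $i=g,q,\bar q$, and the pair.
We write $M=2m_c$, $m_T^2=p_T^2+M^2$, $s=(p_\gamma+p_1)^2$,
$z=p_0\cdot p_1/p_\gamma\cdot p_1$, and $\zb=1-z$.
The momentum transfer $Q$ and the mass of the recoiling partons $X$ are given by
\begin{equation}
Q^2=-(p_\gamma-p_0)^2=\frac{p_T^2+\zb M^2}{z},\qquad
M_X^2=Q^2\,\frac{1-\xi}{\xi},\qquad
\xi=\frac{Q^2}{\zb s}.
\end{equation}
These are the kinematics of deep-inelastic scattering (DIS).
At photon-proton energy $W$, we therefore have
\begin{equation}
\frac{d\sigma(\gamma p\to J/\psi+X)}{dz\,dp_T^2}
=\sum_{i,n}\ME{n}\int_{x_0}^1\frac{d\xi}{\xi}\,F_i(x_0/\xi)\,c_{in}(\xi),
\qquad x_0=\frac{Q^2}{\zb W^2},
\label{eq:had}
\end{equation}
where $F_i(x)=xf_{i/p}(x)$ is the parton distribution function (PDF) times $x$.
The sum over $J$ is included in $n={}^3\!P_0^{[8]}$ by heavy-quark spin
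symmetry.
We study the moments $\tilde c(N)=\int_0^1d\xi\,\xi^{N-1}c(\xi)$ with $N>0$.
At leading order (LO), $c=B\,\delta(1-\xi)$, where $B=(d\hat\sigma/dt)/(z\zb)$
is known \cite{LO} and is evaluated at $s=Q^2/\zb$.
We use the $\overline{\rm MS}$ scheme in $4-2\epsilon$ dimensions, with
$\mu_r=\mu_f=Q$ and the NRQCD scale $\mu_\Lambda\sim m_c$.
We abbreviate $a(\mu)=\alpha_s(\mu)/\pi$, $a=a(Q)$, $b=(33-2n_f)/12$,
$C_g=C_A=3$, and $C_q=C_F=4/3$.

We begin with the endpoint, $\zb\to0$ at fixed $N$ and $p_T/M$, where the large
logarithm is
\begin{equation}
Y=\ln\frac{Q}{\zb M}.
\end{equation}
Since $s\sim Q^2/\zb$, this is a Regge limit, dominated by gluon exchange in the
$t$ channel.
Charge conjugation allows the exchange of a single gluon only for
$^1\!S_0^{[8]}$ and $^3\!P_J^{[8]}$.
Their LO coefficients become \cite{LO,FLM,FM}
\begin{equation}
B_{i,\,^1\!S_0^{[8]}}=\frac{4\pi^2\alpha\alpha_s^2e_c^2\,C_i}
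{m_c\,\zb\,p_T^2\,m_T^4},\qquad
B_{i,\,^3\!P_0^{[8]}}=\frac{7M^2+3p_T^2}{m_c^2\,m_T^2}\,B_{i,\,^1\!S_0^{[8]}}.
\label{eq:born}
\end{equation}

In the rest frame of the pair, let $\bm n_j$ be the direction of $p_j$, and let
$k^\pm=k^0\mp\bm k\cdot\bm n_1$.
Momentum conservation gives $\sum_Xk^+=\zb M/z$.
The relevant momenta $(k^+,k^-,k_\perp)$ are central, $M(1,1,1)$, collinear,
$M(\zb,1/\zb,1)$, and ultrasoft, $M(\zb,\zb,\zb)$.
The first two classes interact through $t$-channel exchanges of momentum
$M(\zb,1,1)$ \cite{RS}.
Real gluons with $k^+\sim\zb M$ and $\zb M\ll k_\perp\ll Q$ are emitted
eikonally and give scaleless integrals, so that they form no further region.

Central partons cannot be real, because their $k^+$ is too large.
We integrate them out, together with the exchanges.
On the length scale $1/(\zb M)$ resolved by ultrasoft gluons, this leaves a
local operator, which is a CO NRQCD bilinear times a color-octet operator made
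of collinear fields.
We do not need its form, and it may involve any number of exchanged gluons.
Ultrasoft gluons couple to the total color charges of the two factors.
The field redefinitions of Refs.~\cite{BPS,BFS} remove them and leave two
adjoint Wilson lines, along $p_0$ and $p_1$.
The only kinematic effect of these gluons is to carry away a part
$\ell=\sum k^+/M$ of $\zb$.
At leading power in $\zb$, and at fixed $s$ and $Q$, we thus have
\begin{equation}
c(\zb,s)=\int_0^{\zb}d\ell\,{\cal S}(\ell,\mu)\,\Sigma(\zb-\ell,s,\mu).
\label{eq:fact}
\end{equation}
Here, ${\cal S}$ is the Wilson-line correlator, {\it i.e.}, the perturbative
shape function, and $\Sigma$ is the cross section for purely collinear final
states.
Similar functions for radiation into a rapidity gap occur in diffraction
\cite{LSS}.
There are no nonglobal logarithms, because every parton contributes to $\zb$.
With only one colored particle in the initial state, color conservation reduces
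the rescattering phases to an overall phase.

For the $P$ wave, there is one more possibility.
An ultrasoft gluon may couple to the color dipole moment of a $^3\!S_1$ pair and
turn it into a $^3\!P_J^{[8]}$ pair.
At leading power in $\zb$, the $^3\!S_1$ amplitude requires two exchanged gluons
and is of relative order $a$.
It does not interfere with the $P$-wave amplitude.
For a CS pair, the two collinear operators carry different color.
For a CO pair, the Wilson-line correlator contains a single $d^{abc}$ and is odd
under charge conjugation.
The square of the $^3\!S_1$ amplitude first gives a logarithm at relative order
$a^3Y$, beyond NNLL accuracy.
Furthermore, the two-loop poles due to potential exchange within the pair arise
at the scale $M$ and are absorbed by the LDMEs, leaving only
$\ln(M/\mu_\Lambda)$.
Both channels therefore have the same ${\cal S}$.

At one loop, the eikonal factor of the two Wilson lines gives
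\begin{equation}
{\cal S}^{(1)}_{\rm bare}
=\frac{aC_A}{\ell}\,\frac{e^{\epsilon\gamma_E}\mu^{2\epsilon}}{\Gamma(1-\epsilon)}
\int_0^\infty\frac{dk_\perp^2\,(k_\perp^2)^{1-\epsilon}}{(k_\perp^2+\ell^2M^2)^2}
=aC_A(1-\epsilon)e^{\epsilon\gamma_E}\Gamma(\epsilon)
\left(\frac{\mu}{M}\right)^{2\epsilon}\ell^{-1-2\epsilon}.
\end{equation}
We take the Laplace transform
$\tilde{\cal S}(\nu)=\int d\ell\,e^{-\nu\ell}{\cal S}(\ell)$ and renormalize it
as $\tilde{\cal S}_{\rm bare}=Z\tilde{\cal S}$.
With $l=\ln(\mu\nu e^{\gamma_E}/M)$, this yields
\begin{equation}
\tilde{\cal S}=1-a(\mu)C_A\left(l^2-l+\frac{5\pi^2}{24}\right),\qquad
\frac{d\ln\tilde{\cal S}}{d\ln\mu}=-2A\,l+\gamma_S.
\label{eq:rge}
\end{equation}
The same correlator in the fundamental representation is the shape function of
$B$ decays.
Its two-loop anomalous dimension \cite{Shape} carries over by Casimir scaling,
so that $A=C_A[a(\mu)+A_2a^2(\mu)+A_3a^3(\mu)]$ and
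$\gamma_S=C_A[a(\mu)+\gamma_2a^2(\mu)]$, with
\begin{equation}
A_2=C_A\left(\frac{67}{36}-\frac{\pi^2}{12}\right)-\frac{5n_f}{18},\qquad
\gamma_2=C_A\left(\frac{9\zeta_3}{4}-\frac{55}{108}-\frac{\pi^2}{144}\right)
-n_f\left(\frac1{54}+\frac{\pi^2}{72}\right).
\end{equation}
The three-loop cusp coefficient $A_3$ is given in Ref.~\cite{MVV}.
Equation~(\ref{eq:rge}) implies that
\begin{equation}
\ln Z=-2\omega_{\rm IR}\ln\nu+(\nu\mbox{-independent terms}),\qquad
\omega_{\rm IR}=-\int_0^\mu\frac{d\mu'}{\mu'}A(\mu')
=\frac{a(\mu)C_A}{2\epsilon}+\cdots,
\label{eq:Z}
\end{equation}
where the coupling runs in $4-2\epsilon$ dimensions.

Evolving ${\cal S}$ is not enough, because $\Sigma$ contains logarithms of the
rapidity gap, which no choice of $\mu$ removes in general.
We determine them from two known results.
The first is gluon Reggeization \cite{Fadin}.
Through the terms $a^k\ln^{k-1}s$, the squared amplitude is the product of a
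photon vertex, a vertex for $i\to X$, and $(s/Q^2)^{2\omega}$, where $\omega$ is
the gluon trajectory at $t=-Q^2$.
(One-loop $S$-wave quarkonium vertices are given in Ref.~\cite{Nefedov}.)
The second is the form of the trajectory at $\mu=Q$ for $\epsilon\to0$
\cite{Traj},
\begin{equation}
\omega=\omega_{\rm IR}+\hat\omega,\qquad
\hat\omega=a^2C_A\omega_2,\qquad
\omega_2=C_A\left(\frac{101}{108}-\frac{\zeta_3}{8}\right)-\frac{7n_f}{54}.
\label{eq:traj}
\end{equation}
Note that $\hat\omega$ has no one-loop term.

After the phase-space integration, the vertex for $i\to X$ depends on $\zb'$ and
$s$ only through $M_X^2=\zb's-Q^2$.
Hence $\Sigma_{\rm bare}(\zb',s)=(s/Q^2)^{2\omega}\,s\,\Phi(\zb's/Q^2)$ for some
function $\Phi$, and its Laplace transform in $\zb'$ is $\nu^{2\omega}$ times a
function of $\nu Q^2/s$.
The PDF counterterms act as convolutions in $s$ and preserve this form.
The renormalized function is $Z\tilde\Sigma_{\rm bare}$.
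By Eqs.~(\ref{eq:Z}) and (\ref{eq:traj}), the poles in the exponent cancel, and
$\nu^{2\omega}$ becomes $\nu^{2\hat\omega}$.
Transforming back, we obtain
\begin{equation}
\Sigma(\zb',s,Q)=\zb'^{\,-1-2\hat\omega}\,\phi\!\left(\frac{Q^2}{\zb's}\right),
\qquad
\int_0^1d\xi\,\xi^{N-1}\phi(\xi)=\zb B\,[1+aH(N)].
\label{eq:sigma}
\end{equation}
The one-loop term $H$ depends on $i$, $n$, and $p_T/M$, but not on $\zb$.
The terms omitted are of order $a^kY^{k-2}$.

The argument of $\phi$ in Eq.~(\ref{eq:fact}) is $\xi\zb/(\zb-\ell)$, so that
\begin{equation}
\tilde c(N)=B\,[1+aH(N)]\,\zb^{\,1-N}\int_0^{\zb}d\ell\,
{\cal S}(\ell,Q)\,(\zb-\ell)^{N-1-2\hat\omega}.
\label{eq:conv}
\end{equation}
To our accuracy, $(\zb-\ell)^{-2\hat\omega}$ may be replaced by
$e^{2\hat\omega Y}$.
The solution of Eq.~(\ref{eq:rge}) is
$\tilde{\cal S}(\nu,Q)=\tilde{\cal S}(\nu,\zb M)\,e^{-E}
(\zb\nu e^{\gamma_E})^{-\eta}$, with
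\begin{equation}
E=\int_{\zb M}^Q\frac{d\mu}{\mu}\left[2A(\mu)\ln\frac{\mu}{\zb M}
-\gamma_S(\mu)\right],\qquad
\eta=2\int_{\zb M}^Q\frac{d\mu}{\mu}A(\mu).
\label{eq:E}
\end{equation}
As in Ref.~\cite{BN}, we replace $l$ by $-\partial_\eta$ in
$\tilde{\cal S}(\nu,\zb M)$.
Since $\nu^{-\eta}$ is the transform of $\ell^{\eta-1}/\Gamma(\eta)$, the
integral in Eq.~(\ref{eq:conv}) is a beta function, and we arrive at
\begin{equation}
\tilde c(N)=B\,[1+aH(N)]\,[1-C_A\,a(\zb M)\,u(N+\eta)]\,
e^{-E+2\hat\omega Y-\gamma_E\eta}\,\frac{\Gamma(N)}{\Gamma(N+\eta)},
\label{eq:end}
\end{equation}
where $u=h^2-h-h'+5\pi^2/24$, $h(N)=\Gamma'(N)/\Gamma(N)+\gamma_E$, and primes
denote derivatives with respect to $N$.
With three-loop running of $\alpha_s$, Eq.~(\ref{eq:end}) contains all terms
$a^kY^m$ with $m\ge k-1$ in $\ln\tilde c$.
Inserting $a(\mu)=a+2a^2b\ln(Q/\mu)$ gives
\begin{eqnarray}
\ln\frac{\tilde c}{B}&=&a\left\{H-C_A\left[Y^2+(2h-1)Y+u\right]\right\}
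-a^2C_A\Big\{\frac{2b}{3}Y^3+\left[A_2+b(2h-1)+2C_Ah'\right]Y^2
\nonumber\\
&&{}+\left[2A_2h-\gamma_2-2\omega_2+2bu+2C_Au'\right]Y+{\cal O}(Y^0)\Big\}
+{\cal O}(a^3).
\label{eq:endexp}
\end{eqnarray}
The first term identifies $H$ with the nonlogarithmic remainder of the NLO
coefficient of Ref.~\cite{BK} at $z\to1$.
No new loop calculation is needed.
The exponential of Eq.~(\ref{eq:endexp}) then gives all four powers of $Y$ at
NNLO.

We now turn to the partonic threshold, $N\to\infty$ at fixed $z$ and $p_T$, where
the large logarithm is $L=\ln N+\gamma_E$.
The recoil system is now a narrow jet, initiated by a parton of species $i$ and
momentum $p_2$.
The cross section factorizes into hard, soft, jet, and parton distribution
functions \cite{LOS}.
A soft gluon adds $2p_2\cdot k/Q^2$ to $1-\xi$.
Its characteristic energy in the pair rest frame is therefore
\begin{equation}
\mu_s=\frac{MQ^2}{s-M^2}\,e^{-L},\qquad s=\frac{Q^2}{\zb}.
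\end{equation}
The obstacle is the $P$ wave, whose soft limit does not reduce to its own Born
cross section.
It also contains the terms called soft \#2 and soft \#3 in Ref.~\cite{BK}.
To resum them, we keep $c$ and $\bar c$ as separate eikonal lines, with momenta
$p_0/2\pm q$, and expand in $q$, as was done for fragmentation in
Refs.~\cite{NQS,CKL}.
We apply this expansion to the evolution equation of the hard amplitude.

This equation reads $d|{\cal M}\rangle/d\ln\mu=\bm\Gamma|{\cal M}\rangle$.
At one loop \cite{IR},
\begin{equation}
\bm\Gamma=a(\mu)\Bigg[\bm T_1\!\cdot\!\bm T_2\ln\frac{\mu^2}{Q^2}
+\sum_{I=c,\bar c}\,\sum_{j=1,2}\bm T_I\!\cdot\!\bm T_j
\ln\frac{m_c\mu}{-s_{Ij}-i0}
-\bm T_c\!\cdot\!\bm T_{\bar c}-C_F-2b_i\Bigg],
\label{eq:Gamma}
\end{equation}
where the $\bm T$ are color charges, $s_{I1}=-2p_I\cdot p_1$,
$s_{I2}=2p_I\cdot p_2$, $b_g=b$, and $b_q=3C_F/4$.
In the $c\bar c$ term, we have dropped ${\cal O}(q^2)$ and the Coulomb phase,
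which belongs to the LDMEs.
Let $\bm T_0=\bm T_c+\bm T_{\bar c}$ and $\bm D=\bm T_c-\bm T_{\bar c}$.
Color conservation and $\bm T_0\cdot\bm D=0$ give
\begin{equation}
\bm T_0\!\cdot\!\bm T_j=-\frac{\bm T_0^2}{2},\qquad
\bm T_1\!\cdot\!\bm T_2=\frac{\bm T_0^2}{2}-C_i,\qquad
\bm K\equiv\bm T_1\!\cdot\!\bm D=-\bm T_2\!\cdot\!\bm D.
\end{equation}
We also have $2p_{c,\bar c}\cdot p_j=p_0\cdot p_j(1\mp\bm q\cdot\bm n_j/m_c)$,
$2p_0\cdot p_1=zs$, and $2p_0\cdot p_2=s-M^2$.
Through first order in $\bm q$, Eq.~(\ref{eq:Gamma}) becomes
\begin{equation}
\bm\Gamma=a(\mu)\left[C_i\ln\frac{Q^2}{\mu^2}-2b_i\right]
+a(\mu)\left[\gamma_8\frac{\bm T_0^2}{C_A}
+\frac{\bm q\cdot\bm w}{m_c}\bm K\right],
\label{eq:Gamma2}
\end{equation}
with $\bm w=\bm n_1-\bm n_2$ and
\begin{equation}
\gamma_8=\frac{G-i\pi C_A}{2},\qquad G=C_A(\ln\rho-1),\qquad
\rho=\frac{zs(s-M^2)}{M^2Q^2}=1+\frac{p_T^2}{\zb^2M^2}=\frac{4}{\bm w^2}.
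\end{equation}

The first bracket in Eq.~(\ref{eq:Gamma2}) is the anomalous dimension of the
spacelike form factor.
Together with the jet function and the PDF, it yields the same factor as in DIS
\cite{DIS},
\begin{equation}
\ln\Delta_i=\int_0^1d\xi\,\frac{\xi^{N-1}-1}{1-\xi}
\left[\frac{C_i}{C_A}\int_{Q^2}^{(1-\xi)Q^2}\frac{d\mu^2}{\mu^2}A(\mu)
-b_i\,a\big(Q\sqrt{1-\xi}\big)\right].
\label{eq:Delta}
\end{equation}
The $\mu$ dependence due to the second bracket is canceled by the soft function.
At NLL accuracy, we may use the soft function at tree level if we evaluate both
the amplitude and the LDMEs at $\mu_s$.

We write the spin-triplet Born amplitude as
$|S_1\rangle+|S_8\rangle+q^k|P^k\rangle$, where the subscripts give the color of
the pair.
Only the CO part of $|P^k\rangle$ is needed, and the corresponding projector is
understood in front of $\bm K$.
With $\lambda=\int_{\mu_s}^Qa(\mu)\,d\mu/\mu$, the second bracket of
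Eq.~(\ref{eq:Gamma2}) leaves $|S_1\rangle$ unchanged, multiplies $|S_8\rangle$
by $e^{-\gamma_8\lambda}$, and gives
\begin{equation}
\frac{d}{d\lambda}|P^k(\lambda)\rangle=-\gamma_8|P^k(\lambda)\rangle
-\frac{w^k}{m_c}\bm K\left(|S_1\rangle+e^{-\gamma_8\lambda}|S_8\rangle\right).
\label{eq:ode}
\end{equation}

For $i=g$, charge conjugation makes the $^3\!S_1$ amplitude proportional to
$\{t^a,t^b\}=\delta^{ab}/3+d^{abc}t^c$, where $a$ and $b$ are the colors of the
incoming and outgoing gluons.
The Fierz identity gives $\bm K\,t^at^b=-\frac32t^at^b-\frac14\delta^{ab}$,
$\bm K\,t^bt^a=\frac32t^bt^a+\frac14\delta^{ab}$, and
$\bm K\,\delta^{ab}=-2[t^a,t^b]$.
It follows that $\bm K\,d^{abc}t^c=-\frac56[t^a,t^b]$.
The squared norms of $d^{abc}t^c$ and $[t^a,t^b]$ are $20/3$ and $12$.
For $i=q,\bar q$, we have $|S_1\rangle=0$ and $|S_8\rangle\propto t^e\otimes t^e$.
Then $d^{aef}d^{aeg}=\frac53\delta^{fg}$ gives
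$\bm K|S_8\rangle=\mp\frac56|S_8\rangle$.
In both cases,
\begin{equation}
\bm K|S_1\rangle=r_i\bm K|S_8\rangle,\qquad
\|\bm KS_8\|^2=\kappa_i\|S_8\|^2,\qquad
(r_g,\kappa_g)=\left(\tfrac45,\tfrac54\right),\qquad
(r_q,\kappa_q)=\left(0,\tfrac{25}{36}\right).
\end{equation}
Equation~(\ref{eq:ode}) is thus solved by
\begin{equation}
|P^k(\lambda)\rangle=e^{-\gamma_8\lambda}
\left(|P^k\rangle-\chi\frac{w^k}{m_c}\bm K|S_8\rangle\right),\qquad
\chi=\lambda+r_i\frac{e^{\gamma_8\lambda}-1}{\gamma_8}.
\label{eq:Psol}
\end{equation}

We label the channels $^3\!S_1^{[1]}$, $^3\!S_1^{[8]}$, and $^3\!P_0^{[8]}$ by
$1$, $8$, and $P$.
With the LDMEs normalized as in Ref.~\cite{BBL}, the Born terms are
\begin{equation}
B_1=\frac{\cal N}{18}\|S_1\|^2,\qquad B_8=\frac{\cal N}{24}\|S_8\|^2,\qquad
B_P=\frac{\cal N}{8}\sum_k\|P^k\|^2,\qquad
I=\frac{\cal N}{8m_c}\sum_kw^k\langle P^k|\bm K|S_8\rangle,
\end{equation}
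where spins and colors are summed, and ${\cal N}$ is the common flux,
phase-space, and averaging factor.
The interference $I$ is real.
It is the tree-level quantity that multiplies the soft \#2 terms at NLO
\cite{BK,Dipole}.
Finally, we evolve the LDMEs from $\mu_s$ to $\mu_\Lambda$, using
\cite{BBL,Dipole}
\begin{equation}
\frac{d\ME{^3\!S_1^{[8]}}}{d\ln\mu}=\frac{10\,a(\mu)}{m_c^2}\ME{^3\!P_0^{[8]}},
\qquad
\frac{d\ME{^3\!S_1^{[1]}}}{d\ln\mu}=\frac{24\,a(\mu)}{m_c^2}\ME{^3\!P_0^{[8]}}.
\end{equation}
Squaring the evolved amplitudes and collecting the coefficient of each LDME, we
find at NLL accuracy
\begin{eqnarray}
\tilde c_1&=&\Delta_iB_1,\qquad
\tilde c_n=\Delta_i\,e^{-G\lambda}B_n\quad
(n={}^1\!S_0^{[8]},{}^3\!S_1^{[8]}),
\label{eq:thrS}\\
\tilde c_P&=&\Delta_i\,e^{-G\lambda}\left[B_P-2I\,{\rm Re}\,\chi
+\frac{12\kappa_i|\chi|^2}{\rho\,m_c^2}B_8\right]
+\frac{10\,\tilde c_8+24\,\tilde c_1}{m_c^2}
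\int_{\mu_\Lambda}^{\mu_s}\frac{d\mu}{\mu}\,a(\mu).
\label{eq:thrP}
\end{eqnarray}
The bracket in Eq.~(\ref{eq:thrP}) resums the soft \#2 terms, and the last term
resums the soft \#3 terms.
The bracket is a squared norm, so that $\tilde c_P$ can turn negative only
through the running of the LDMEs.

To expand these results, we write
$\tilde c=\Delta_i(R_0+R_1\lambda+R_2\lambda^2+\cdots)$, up to nonlogarithmic
terms of order $a$.
For the CO $S$ waves, $R_k=B_n(-G)^k/k!$.
For the CS channel, $R_0=B_1$ and $R_1=R_2=0$.
For the $P$ wave, $R_0=B_P$ and
\begin{eqnarray}
R_1&=&-GB_P-2(1+r_i)I-\frac{10B_8+24B_1}{m_c^2},
\nonumber\\
R_2&=&\frac{G^2}{2}B_P+\left(2+\frac{3r_i}{2}\right)GI
+\left[10G+\frac{12\kappa_i(1+r_i)^2}{\rho}\right]\frac{B_8}{m_c^2}.
\label{eq:R}
\end{eqnarray}
We insert $\lambda=aL+a^2bL^2+\cdots$ and
$\ln\Delta_i=a(C_iL^2/2+b_iL)+a^2[C_ibL^3/6+(C_iA_2+bb_i)L^2/2]+\cdots$.
The coefficients of $a$ and $a^2$ in $\tilde c$ are then
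\begin{eqnarray}
\tilde c^{(1)}&=&\tfrac12C_iR_0L^2+(b_iR_0+R_1)L+c_0,
\nonumber\\
\tilde c^{(2)}&=&\tfrac18C_i^2R_0L^4
+\tfrac16C_i\left[(b+3b_i)R_0+3R_1\right]L^3
\nonumber\\
&&{}+\left\{\tfrac12\left[C_iA_2+b_i(b+b_i)\right]R_0+(b+b_i)R_1+R_2
+\tfrac12C_ic_0\right\}L^2+{\cal O}(L),
\label{eq:threxp}
\end{eqnarray}
where $c_0$ is the large-$N$ constant of the NLO coefficient.

Our results pass several checks, in addition to the cancellation of the poles
between Eqs.~(\ref{eq:Z}) and (\ref{eq:traj}).
First, the NLO endpoint logarithm at $\xi<1$ can be found without
Eq.~(\ref{eq:fact}).
A gluon with $k^+=\ell M\sim\zb M$ and $\zb M\ll k_\perp\ll Q$ is far in
rapidity from both the pair and the recoil parton.
The Lipatov vertex gives it the probability
$aC_A(d\ell/\ell)(dk_\perp^2/k_\perp^2)$.
The recoil parton fixes $\zb-\ell=Q^2/s$, so that $\ell=\zb(1-\xi)$ and the
contribution to $c$ is $2aC_AYB/(1-\xi)$.
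The moments of $1/(1-\xi)_+$ are $-h(N)$, which reproduces the term $-2aC_AhY$
in Eq.~(\ref{eq:endexp}).

Second, $R_1$ was derived from virtual corrections and LDME evolution, but it
also follows from real emission.
In the pair rest frame, a soft gluon of direction $\hat{\bm k}$ is emitted with
probability $a\,(dk^0/k^0)(d\Omega/4\pi)\,\bm J_\perp^2$, where
\begin{equation}
\bm J=\sum_{j=1,2}\frac{\bm T_j\,\bm n_j}{1-\bm n_j\cdot\hat{\bm k}}
+\frac{\bm D\,\bm q}{m_c}
\end{equation}
and $\perp$ refers to $\hat{\bm k}$.
At $\bm q=0$, the part of $\bm J_\perp^2$ proportional to $\bm T_0^2$, averaged
in azimuth about $\bm n_2$, is $\bm T_0^2[\theta(y-1/\rho)/y-1]$ with
$y=(1-\bm n_2\cdot\hat{\bm k})/2$.
Its integral over $y$ is $G$ for a CO pair.
The angular average of
$\bm n_{j\perp}\cdot\bm q_\perp/(1-\bm n_j\cdot\hat{\bm k})$ is
$\bm n_j\cdot\bm q$, which gives $2(1+r_i)I$.
The average of $\bm q_\perp^2$ is $2\bm q^2/3$.
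The CO part of $\bm D|S\rangle$ has the squared norm
$\frac53\|S_8\|^2+\frac{16}3\|S_1\|^2$, and these two facts give
$(10B_8+24B_1)/m_c^2$.
Vetoing emissions above $\mu_s$ multiplies all three terms by $-aL$, in
agreement with Eq.~(\ref{eq:R}).

Third, the two resummations must agree for $N\to\infty$ and $\zb\to0$.
There $h\to L$, $u\to L^2-L+{\rm const}$, and $\ln\rho\to2Y$, while the
$^3\!S_1$ amplitudes are power suppressed.
Both Eq.~(\ref{eq:endexp}) and the exponent $-G\lambda$ then contain
$-2C_AY(aL+a^2bL^2)$.
The second derivation makes no use of Reggeization.

Fourth, the product form of the last term in Eq.~(\ref{eq:thrP}) can be tested
at two loops in gluon fragmentation.
It implies that the $P$ wave has the same double logarithm as the $S$ wave that
feeds it.
Reference~\cite{CKL} instead exponentiates $4/3$ times that double logarithm,
in accord with the two-loop coefficient of Ref.~\cite{ZMMC}.
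The difference can be traced to a subtraction.
Keeping the highest logarithms, the one-loop $^3\!S_1^{[8]}$ fragmentation
factor is $-aC_A(e^{2\epsilon L}-1-2\epsilon L)/(2\epsilon^2)$, and dipole
emission supplies $-e^{2\epsilon L}/(2\epsilon)$.
Before the LDME pole is subtracted, we therefore predict
\begin{equation}
aC_A\left(L^2+\tfrac23\epsilon L^3\right)\left(\frac1{2\epsilon}+L\right)
=aC_A\left(\frac{L^2}{2\epsilon}+\frac43L^3\right)+{\cal O}(\epsilon).
\end{equation}
The $S$-wave coefficient quoted for the subtraction in Eq.~(3.7) of
Ref.~\cite{ZMMC} ends at ${\cal O}(\epsilon^0)$.
Using it leaves $4/3$, which is precisely the value implied by Eqs.~(3.5),
(3.11), and (3.12) there.
If the ${\cal O}(\epsilon)$ term is kept in the subtraction, as the
$\overline{\rm MS}$ definition of the LDME requires, $4/3$ becomes $1$.

We now discuss the consequences for the $z$ distribution.
At NLL accuracy, the Mellin transform in Eq.~(\ref{eq:end}) can be inverted
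exactly.
With Eqs.~(\ref{eq:had}) and (\ref{eq:born}), the CO endpoint spectrum becomes
\begin{eqnarray}
\frac{d\sigma}{dz\,dp_T^2}&=&
\frac{4\pi^2\alpha\alpha_s^2e_c^2}{m_c\,\zb\,p_T^2\,m_T^4}
\left[\ME{^1\!S_0^{[8]}}
+\frac{7M^2+3p_T^2}{m_T^2}\,\frac{\ME{^3\!P_0^{[8]}}}{m_c^2}\right]
\nonumber\\
&&{}\times\frac{e^{-E-\gamma_E\eta}}{\Gamma(\eta)}
\int_{x_0}^1\frac{d\xi}{\xi}\,(1-\xi)^{\eta-1}\sum_iC_iF_i(x_0/\xi).
\label{eq:nll}
\end{eqnarray}
The two channels receive the same factor, so that NLL resummation does not
change the combination of LDMEs probed at large $z$.

Equation~(\ref{eq:nll}) contains two competing effects.
The Sudakov factor $e^{-E}$ suppresses the cross section.
The convolution enhances it when the PDFs are flat, because it shifts events
from $z$ closer to unity to smaller $z$.
For illustration, let $F_i\propto x^{-N}$ and $x_0\ll1$, so that the correction
factor is $\tilde c(N)/B$.
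The NLO logarithms in Eq.~(\ref{eq:endexp}) are positive for $0<Y<1-2h(N)$.
For $N\le1/2$, this interval extends at least to $1+4\ln2\approx3.8$, whereas
$z\le0.9$ and $p_T\le10$~GeV imply $Y<3.6$.
To the extent that the logarithms dominate over the constant, this explains why
Ref.~\cite{BK} found an enhancement near the endpoint rather than a Sudakov
suppression.
It also suggests that perturbative resummation alone will not remove the excess
over the HERA data.

Some limitations must be kept in mind.
The resummed formulas require the soft scale, $\zb M$ or $\mu_s$, to be large
compared with $m_cv^2$ and $\Lambda_{\rm QCD}$.
For charm, this condition is marginal at best in the endpoint region, while it
is better satisfied for bottom.
When it fails, ${\cal S}\ME{n}$ in Eq.~(\ref{eq:conv}) must be replaced by a
nonperturbative shape function \cite{BRW,FLM}.
The expansions (\ref{eq:endexp}) and (\ref{eq:threxp}) are statements about the
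perturbative coefficients and are not subject to this condition.

We have also omitted Coulomb rescattering of the pair before dipole emission.
Each such exchange brings a factor $\alpha_s(m_c/k^0)^{1/2}$, as in
orthopositronium decay \cite{Ps}, and for $\alpha_s\sim v$ this is a power
correction of the same type.
It does not enter at NNLO, because a single exchange is proportional to
$(-m_ck^0-i0)^{-1/2}$, which is imaginary and drops out of the interference with
the tree amplitudes.
Finally, Eq.~(\ref{eq:end}) neither resums the poles at $N=0$, which are the
small-$x$ logarithms, nor includes $^3\!S_1$ production by two-gluon exchange.
The latter starts at order $\alpha\alpha_s^4$ and must be added separately.
Its CS part, hard diffraction \cite{FR}, has no Sudakov suppression.

In conclusion, the NLO description of direct $J/\psi$ photoproduction at finite
$p_T$ can be extended to all orders, at NNLL accuracy at the CO endpoint and at
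NLL accuracy at threshold.
The only inputs not given here in closed form are the full Born terms, including
$I$, and the one-loop remainders $H$ and $c_0$.
All of them are contained in the existing NLO calculation.
We have not evaluated them numerically.
Doing so, and matching Eqs.~(\ref{eq:end}), (\ref{eq:thrS}), and (\ref{eq:thrP})
to the NLO result, is the next step toward using large-$z$ data from HERA and
the Electron-Ion Collider as a test of LDME universality.

\begin{thebibliography}{99}

\bibitem{BBL}
G.~T.~Bodwin, E.~Braaten, and G.~P.~Lepage,
Phys.\ Rev.\ D {\bf 51}, 1125 (1995); {\bf 55}, 5853(E) (1997).

\bibitem{BK}
M.~Butensch\"on and B.~A.~Kniehl,
Phys.\ Rev.\ Lett.\ {\bf 104}, 072001 (2010), arXiv:0909.2798.

\bibitem{BK2}
M.~Butensch\"on and B.~A.~Kniehl,
Phys.\ Rev.\ Lett.\ {\bf 107}, 232001 (2011);
Phys.\ Rev.\ D {\bf 84}, 051501 (2011).

\bibitem{BBW}
N.~Brambilla, M.~Butensch\"on, and X.-P.~Wang,
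Phys.\ Rev.\ D {\bf 112}, L011902 (2025);
M.~Butensch\"on, arXiv:2601.19619.

\bibitem{FLM}
S.~Fleming, A.~K.~Leibovich, and T.~Mehen,
Phys.\ Rev.\ D {\bf 74}, 114004 (2006).

\bibitem{BRW}
M.~Beneke, I.~Z.~Rothstein, and M.~B.~Wise,
Phys.\ Lett.\ B {\bf 408}, 373 (1997);
M.~Beneke, G.~A.~Schuler, and S.~Wolf,
Phys.\ Rev.\ D {\bf 62}, 034004 (2000).

\bibitem{CKL}
H.~S.~Chung, U-R.~Kim, and J.~Lee,
Phys.\ Rev.\ Lett.\ {\bf 134}, 071902 (2025); see also arXiv:2602.12611.

\bibitem{SGF}
A.-P.~Chen, X.-B.~Jin, Y.-Q.~Ma, and C.~Meng, JHEP {\bf 06}, 046 (2021);
A.-P.~Chen, Y.-Q.~Ma, and C.~Meng, Phys.\ Rev.\ D {\bf 108}, 014003 (2023);
A.-P.~Chen, J.~Guo, and Y.-Q.~Ma, arXiv:2609.24674.

\bibitem{LNO}
J.-P.~Lansberg, M.~Nefedov, and M.~A.~Ozcelik,
Eur.\ Phys.\ J.\ C {\bf 84}, 351 (2024).

\bibitem{NNLO}
A.~Huss, S.~P.~Mandal, M.~Marcoli, and M.~A.~Ozcelik, arXiv:2612.00159;
F.~Feng, Y.~Jia, and W.-L.~Sang, arXiv:2606.23594.

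\bibitem{LO}
E.~L.~Berger and D.~Jones, Phys.\ Rev.\ D {\bf 23}, 1521 (1981);
M.~Cacciari and M.~Kr\"amer, Phys.\ Rev.\ Lett.\ {\bf 76}, 4128 (1996);
P.~Ko, J.~Lee, and H.~S.~Song, Phys.\ Rev.\ D {\bf 54}, 4312 (1996);
{\bf 60}, 119902(E) (1999).

\bibitem{FM}
S.~Fleming and T.~Mehen, Phys.\ Rev.\ D {\bf 57}, 1846 (1998).
The ratio in Eq.~(\ref{eq:born}) is the high-energy limit of their
leptoproduction result, with the roles of photon and gluon interchanged.

\bibitem{RS}
I.~Z.~Rothstein and I.~W.~Stewart, JHEP {\bf 08}, 025 (2016).

\bibitem{BPS}
C.~W.~Bauer, D.~Pirjol, and I.~W.~Stewart,
Phys.\ Rev.\ D {\bf 65}, 054022 (2002).

\bibitem{BFS}
M.~Beneke, P.~Falgari, and C.~Schwinn,
Nucl.\ Phys.\ B {\bf 828}, 69 (2010); {\bf 842}, 414 (2011).

\bibitem{LSS}
K.~Lee, S.~T.~Schindler, and I.~W.~Stewart, arXiv:2508.10231;
A.~Ferdinand, S.~T.~Schindler, and I.~W.~Stewart, arXiv:2611.36909.

\bibitem{Shape}
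E.~Gardi, JHEP {\bf 02}, 053 (2005);
T.~Becher and M.~Neubert, Phys.\ Lett.\ B {\bf 633}, 739 (2006).

\bibitem{MVV}
S.~Moch, J.~A.~M.~Vermaseren, and A.~Vogt,
Nucl.\ Phys.\ B {\bf 688}, 101 (2004).

\bibitem{Fadin}
V.~S.~Fadin, R.~Fiore, M.~G.~Kozlov, and A.~V.~Reznichenko,
Phys.\ Lett.\ B {\bf 639}, 74 (2006).

\bibitem{Nefedov}
M.~Nefedov, arXiv:2408.06234.

\bibitem{Traj}
V.~S.~Fadin, R.~Fiore, and M.~I.~Kotsky, Phys.\ Lett.\ B {\bf 387}, 593 (1996);
I.~A.~Korchemskaya and G.~P.~Korchemsky, {\it ibid.}\ {\bf 387}, 346 (1996);
S.~Caron-Huot, E.~Gardi, and L.~Vernazza, JHEP {\bf 06}, 016 (2017), Appendix~A.

\bibitem{BN}
T.~Becher and M.~Neubert, Phys.\ Rev.\ Lett.\ {\bf 97}, 082001 (2006).

\bibitem{LOS}
E.~Laenen, G.~Oderda, and G.~Sterman, Phys.\ Lett.\ B {\bf 438}, 173 (1998).

\bibitem{NQS}
G.~C.~Nayak, J.-W.~Qiu, and G.~Sterman,
Phys.\ Rev.\ D {\bf 72}, 114012 (2005).

\bibitem{IR}
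S.~Catani, S.~Dittmaier, and Z.~Tr\'ocs\'anyi,
Phys.\ Lett.\ B {\bf 500}, 149 (2001);
T.~Becher and M.~Neubert, Phys.\ Rev.\ D {\bf 79}, 125004 (2009).

\bibitem{DIS}
G.~Sterman, Nucl.\ Phys.\ B {\bf 281}, 310 (1987);
S.~Catani and L.~Trentadue, {\it ibid.}\ {\bf 327}, 323 (1989);
S.~Catani, M.~L.~Mangano, and P.~Nason, JHEP {\bf 07}, 024 (1998).

\bibitem{Dipole}
M.~Butensch\"on and B.~A.~Kniehl, Nucl.\ Phys.\ B {\bf 950}, 114843 (2020),
Eqs.~(29), (68), and (69).

\bibitem{ZMMC}
P.~Zhang, C.~Meng, Y.-Q.~Ma, and K.-T.~Chao, JHEP {\bf 08}, 111 (2021),
arXiv:2011.04905.

\bibitem{Ps}
A.~V.~Manohar and P.~Ruiz-Femen\'{\i}a, Phys.\ Rev.\ D {\bf 69}, 053003 (2004);
M.~B.~Voloshin, Mod.\ Phys.\ Lett.\ A {\bf 19}, 181 (2004).

\bibitem{FR}
J.~R.~Forshaw and M.~G.~Ryskin, Z.\ Phys.\ C {\bf 68}, 137 (1995).

\end{thebibliography}
\end{document}
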